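\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lct}{lct}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}
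\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\Qu}{\mathrm{Q}_8}

\begin{document}

\title[$G$-birational geometry of $Y_{24}$]{$G$-birational rigidity and $G$-solidity of the toric Fano threefold $Y_{24}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_{24}$ be the toric divisor of degree $(1,1,1,1)$ in $(\PP^1)^4$. We find all finite groups $G$ for which $Y_{24}$ is $G$-solid, and for each of them we list the $G$-Mori fiber spaces that are $G$-birational to $Y_{24}$. This finishes the classification of $G$-birationally rigid toric Fano threefolds for finite groups normalizing the torus.
\end{abstract}

\maketitle

\section{Introduction}

Conjugacy classes of finite subgroups of the Cremona group correspond to birational classes of rational $G$-Mori fiber spaces. The classes that one can hope to describe in full are those made up of $G$-Fano varieties, that is, of Fano varieties $Y$ with terminal singularities and $\rk\Cl(Y)^G=1$. Such a variety is called
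\begin{enumerate}
\item \emph{$G$-solid} if every $G$-Mori fiber space $G$-birational to $Y$ has a point as its base;
\item \emph{$G$-birationally rigid} if every such space is $G$-isomorphic to $Y$;
\item \emph{$G$-birationally superrigid} if every $G$-birational map from $Y$ to a $G$-Mori fiber space is an isomorphism.
\end{enumerate}

Let $Y$ be toric. A group $G\subset\Aut(Y)$ is \emph{toric} if it normalizes a maximal torus $\TT$. We then put $T_G=G\cap\TT$ and $W_G=G/T_G$. Cheltsov, Dubouloz and Kishimoto showed that only two toric threefolds can be rigid with respect to a toric group. One is $(\PP^1)^3$, and the other is
\[
Y_{24}=\{x_1x_2x_3x_4=y_1y_2y_3y_4\}\subset(\PP^1)^4 .
\]

\begin{theorem}[{\cite[Theorem 1.2, Corollary 1.4]{CDK}}]\label{thm:CDK}
Let $Y$ be a toric $G$-Fano threefold, where $G$ is a finite toric group.
\begin{enumerate}
\item If $Y$ is $G$-solid, then $W_G$ contains $\A_4$.
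\item If $Y$ is $G$-birationally rigid, then $Y$ is $(\PP^1)^3$ or $Y_{24}$.
\item These two threefolds are $G$-birationally superrigid if $W_G\supset\A_4$ and $|G|\geq 32\cdot24^4$.
\end{enumerate}
\end{theorem}

Stor \cite{Stor} has recently treated all finite groups acting on $(\PP^1)^3$, and found that $G$-solidity and $G$-birational superrigidity are equivalent there. The case of $Y_{24}$ remained open, see \cite[\S1]{Stor}. We settle it here. In contrast with $(\PP^1)^3$, the three notions above turn out to be pairwise different.

Every finite subgroup of $\Aut(Y_{24})$ is toric. The group $\Sym_4$ permutes the coordinates $t_j=x_j/y_j$, and we denote by $\theta$ the involution $t_j\mapsto i/t_j$. The threefold contains a curve $Z_2$ of genus $2$ and a curve $Z_3$ of genus $3$, defined in \eqref{eq:Z2} and \eqref{eq:Z3}, whose stabilizers $G_2$ and $G_3$ have order $48$. Up to conjugation, both contain the same subgroup $\BB\cong\mathrm{SL}_2(\mathbb{F}_3)$. The two curves lead to two more Fano threefolds. The threefold $X_2$ is an intersection of three quadrics in $\PP^6$ with three $cA_3$ points. The threefold $X_3$ has anticanonical degree $6$, six nodes and four points of type $\frac12(1,1,1)$.

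\begin{theorem}\label{thm:main}
Let $X=Y_{24}$, and let $G\subset\Aut(X)$ be a finite group with $\rk\Cl(X)^G=1$. Then $X$ is $G$-solid if and only if $W_G\supset\A_4$ and $G$ has no fixed point on $X$. When this holds, $X$ is $G$-birationally superrigid, apart from the following six groups up to conjugation.
\begin{enumerate}
\item For $G=\A_4\times\langle\theta\rangle$, $\langle\A_4,(12)\theta\rangle$ and $\Sym_4\times\langle\theta\rangle$, the threefold $X$ is $G$-birationally rigid but not $G$-birationally superrigid.
\item For $G=G_2$, the $G$-Mori fiber spaces $G$-birational to $X$ are $X$ and $X_2$.
\item For $G=G_3$, they are $X$ and $X_3$.
\item For $G=\BB$, they are $X$, $X_2$ and $X_3$.
\end{enumerate}
\end{theorem}

In particular, we obtain the best possible bound in Theorem~\ref{thm:CDK}(3) for $Y_{24}$.

\begin{corollary}\label{cor:48}
If $W_G\supset\A_4$ and $|G|>48$, then $Y_{24}$ is $G$-birationally superrigid. This fails for some groups of order $48$.
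\end{corollary}

Theorems~\ref{thm:CDK} and \ref{thm:main}, together with \cite{Stor}, give all pairs of a toric Fano threefold $Y$ and a finite toric group $G$ such that $Y$ is $G$-birationally rigid. Cheltsov and Koll\'ar asked whether birational rigidity is preserved when the group is enlarged. A toric counterexample of dimension four is given in \cite{Stor2}. There is none of this kind in dimension three.

\begin{corollary}\label{cor:CK}
Let $G'\subset G$ be finite toric groups acting on a toric Fano threefold $Y$. If $Y$ is $G'$-birationally rigid, then it is $G$-birationally rigid.
\end{corollary}

We exclude centers by the method of \cite[\S7]{CDK} and \cite[\S5]{Stor}: a curve center has small degree, and an orbit of point centers is bounded by Nadel vanishing. The use of a residual curve on a K3 surface in Lemma~\ref{lem:A4curves} follows \cite[\S5.2]{Stor}. Restriction to a general fiber is used as in \cite[\S4.1]{Stor2}. Two further steps allow us to treat all groups at once and without a computer. We classify the invariant curves of small degree by the way they approach the toric boundary. We also twist the vanishing theorem by half of a character, which lowers the bound on the number of point centers from $15$ to $6$.

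The paper is organized as follows. Section~\ref{sec:prelim} collects the tools and fixes the notation. Section~\ref{sec:groups} describes the groups with small $T_G$, and Section~\ref{sec:curves} describes the invariant curves of degree less than $24$. In Section~\ref{sec:rigidity} we find the possible non-canonical centers on $Y_{24}$ and construct two birational involutions. In Section~\ref{sec:models} we study $X_2$ and $X_3$ and prove the results stated above. Appendix~A lists the exceptional groups.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$, and $G$ is a finite group. A $G$-birational map is a birational map that is equivariant up to an automorphism of $G$.

\subsection{Birational maps of $G$-Fano threefolds}
For a normal variety $Y$, let $\Div(Y)$ be the set of its prime divisors, regarded as valuations of the function field. A birational map between Fano varieties that identifies these sets preserves the anticanonical rings, so it is an isomorphism.

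Let $Y$ be a $G$-Fano threefold and let $\M$ be a $G$-invariant mobile linear system on $Y$. The \emph{degree} of $\M$ is the number $n$ with $\M\sim_\QQ-nK_Y$. Throughout the paper we write
\[
M=\tfrac1n\M\sim_\QQ-K_Y .
\]
Multiplicities, restrictions and the cycle $M^2$ are computed with general members of $\M$.

\begin{theorem}[Noether--Fano inequality; {\cite[Theorem 4.2]{Corti}, \cite[\S3.2]{CS}}]\label{thm:NF}
Let $V$ be a $G$-Mori fiber space. There is a $G$-invariant very ample linear system on $V$ with the following property. If $\chi\colon Y\dashrightarrow V$ is a $G$-birational map from a $G$-Fano threefold, $\M$ is the transform of this system, and $(Y,M)$ is canonical, then $\chi$ is an isomorphism.
\end{theorem}

\begin{definition}
Let $\mathcal E$ be a $G$-orbit of exceptional divisors over $Y$. A $G$-birational map $Y\dashrightarrow Y'$ of $G$-Fano threefolds \emph{extracts $\mathcal E$} if $\Div(Y')\setminus\Div(Y)=\mathcal E$.
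\end{definition}

\begin{lemma}\label{lem:untwist}
Suppose that $Y\dashrightarrow Y'$ extracts $\mathcal E$, and that the divisors in $\mathcal E$ have negative discrepancy for $(Y,M)$. Then the transform $\M'$ of $\M$ on $Y'$ has smaller degree than $\M$.
\end{lemma}

\begin{proof}
Let $a<0$ be this discrepancy. Pull back $K_Y+M\sim_\QQ0$ to a common resolution and push it forward to $Y'$. This gives $K_{Y'}+\frac1n\M'\sim_\QQ a\sum_{E\in\mathcal E}E$.
\end{proof}

\subsection{Singularities of log pairs}
By a \emph{center} of a pair we always mean the center of an exceptional divisor with negative discrepancy.

\begin{lemma}\label{lem:local}
Let $M$ be a positive rational multiple of a mobile $\QQ$-Cartier linear system on a terminal threefold $Y$, and let $Z$ be a center of $(Y,M)$.
\begin{enumerate}
\item If $Z\not\subset\operatorname{Sing}Y$, then $\mult_ZM>1$.
\item If $Z$ is a smooth point, then $\mult_Z(M^2)>4$.
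\item If $Z$ lies on a surface $S$, and $Y$ and $S$ are smooth at the generic point of $Z$, then $(S,M|_S)$ is not log canonical along $Z$.
\item If $Z$ is a smooth point, fixed by a finite group that preserves $M$ and acts irreducibly on the tangent space, then $\mult_ZM>2$.
\item If $Z$ is a node and $E$ is the exceptional divisor of its blow-up, then $\ord_EM>1$.
\item If $Z$ contains a point of type $\frac12(1,1,1)$ and $E$ is the exceptional divisor of the blow-up of that point, then $\ord_EM>\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (3) is inversion of adjunction \cite[Theorem 5.50]{KM}, and (4) is \cite[Lemma 2.4]{ACPS}. Parts (2), (5) and (6) are due to Pukhlikov, Corti and Kawamata; see \cite[\S2.2]{CDK} for these and for (1). Part (6) also covers curves through the point. Indeed, if $\ord_EM\leq\frac12$, then the transform of $M$ has degree at most $1$ on $E\cong\PP^2$, so it has multiplicity at most $1$ at every point of $E$.
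\end{proof}

\begin{theorem}[\cite{DP}]\label{thm:DP}
Let $\mathfrak a$ be an ideal of finite colength at a smooth point of a surface. If $\mathfrak a$ has order $m>0$ and Samuel multiplicity $e$, then $\lct(\mathfrak a)\geq\frac1m+\frac me$.
\end{theorem}

We also need two elementary facts. We write $\Qu$ for the quaternion group.

\begin{lemma}\label{lem:Q8}
An irreducible curve with a faithful action of $\Qu$ has geometric genus at least $2$.
\end{lemma}

\begin{proof}
The group $\Qu$ does not embed in $\mathrm{PGL}_2(\CC)$. Its cyclic quotients have order at most $2$, so on a curve of genus $1$ some element outside the commutator subgroup would act as $x\mapsto c-x$. Such an element is an involution, while the only involution in $\Qu$ is a commutator.
\end{proof}

\begin{lemma}\label{lem:four}
Let $\Sigma$ be an orbit of a finite group of projective transformations. If $|\Sigma|\geq4$ and $\Sigma$ does not lie on a line, then $\Sigma$ contains four points that are cut out by quadrics.
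\end{lemma}

\begin{proof}
It is enough to find four points no three of which are collinear. We may assume that a line $L$ contains at least three points of $\Sigma$. If exactly one point were off $L$, it would be fixed by the group. So there are two points off $L$, and we add two points of $\Sigma\cap L$ that are not on the line joining them.
\end{proof}

\subsection{Notation and basic geometry of $Y_{24}$}\label{sub:notation}
From now on $X=Y_{24}$. We identify the torus with the open subset $\TT=\{t_1t_2t_3t_4=1\}$ of $X$. By \cite[Remark 1.3]{CDK},
\[
\Aut(X)=\TT\rtimes\WW,\qquad \WW=\Sym_4\times\langle\iota\rangle,\qquad \iota(t)=t^{-1}.
\]
We regard $\TT\rtimes\Sym_4$ as a group of monomial matrices acting on $\CC^4$. The scalar matrices in $\TT$ form a subgroup $\mumu_4$.

The boundary $D=X\setminus\TT$ consists of the twelve surfaces $D_{jk}=\{t_j=0,\ t_k=\infty\}\cong\PP^1\times\PP^1$. The singular points of $X$ are six nodes, the permutations of $(0,0,\infty,\infty)$. The group $\A_4$ is transitive on the twelve surfaces and on the six nodes. In particular, $X$ is $G$-Fano whenever $W_G\supset\A_4$.

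Let $H$ be the class of degree $(1,1,1,1)$. Then $H\sim D\sim-K_X$ and $H^3=24$. Degrees of curves on $X$ are taken with respect to $H$. We use the following surfaces.
\begin{itemize}
\item On $D_{jk}$ the class $H$ has bidegree $(1,1)$.
\item For $a\in\CC^*$, the surface $S_a=\{t_1=a\}$ is a smooth del Pezzo surface of degree $6$. It contains no node, and $H|_{S_a}=-K_{S_a}$.
\item For $\epsilon=\pm1$, the closure $\Pi_\epsilon$ of $\{t_1t_2=t_3t_4=\epsilon\}$ is $\PP^1\times\PP^1$ with coordinates $t_1,t_3$. On it $H$ has bidegree $(2,2)$.
\end{itemize}

Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $t_j$. Their leading terms along $D_{12}$ are $t_2$, $t_2(t_3+t_4)$ and $t_2t_3t_4$. Hence every non-constant linear combination of $1,e_1,e_2,e_3$ has polar divisor exactly $D$.

Finally, put $u_j=t_1t_{j+1}$ for $j=1,2,3$. These are coordinates on $\TT/\{\pm1\}\cong(\CC^*)^3$, and $t_1^2=u_1u_2u_3$. The group $\WW$ acts on them by all permutations and inversions.

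\section{Groups}\label{sec:groups}

In view of Theorem~\ref{thm:CDK}(1), \emph{we assume from now on that $W_G\supset\A_4$}. Let $G^+$ be the preimage of $\A_4$ in $G$. Let $G_\circ\subset G^+$ be the subgroup generated by the elements of order $3$; it is normal in $G$.

\begin{lemma}\label{lem:smallkernel}
If $|T_G|\leq6$, then $T_G\subset\mumu_4$.
\end{lemma}

\begin{proof}
We have $|\Aut(T_G)|\leq6$, so the Klein subgroup of $\A_4$ acts trivially on $T_G$. Its fixed locus in $\TT$ is $\mumu_4$.
\end{proof}

\begin{proposition}\label{prop:groups}
Suppose that $T_G\subset\mumu_4$. Then either $G_\circ$ is conjugate to the permutation group $\A_4$, or $G_\circ\cong\mathrm{SL}_2(\mathbb F_3)$ and its center is $\{\pm1\}\subset\TT$. All groups $G_\circ$ of the second kind are conjugate.
\end{proposition}

\begin{proof}
The group $G_\circ$ is a central extension of $\A_4$ by a $2$-group. Its abelianization is a $3$-group, so the kernel of the extension lies in the commutator subgroup. Thus $G_\circ$ is $\A_4$ or its Schur cover $\mathrm{SL}_2(\mathbb F_3)$.

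The monomial representation $\CC^4$ is induced from the character by which the stabilizer of the fourth axis acts on that axis. Take an element of order $3$ in this stabilizer. Its three non-zero entries outside the fourth row have product $1$, and all four have product $1$. So it acts trivially on the fourth axis. The center of $\mathrm{SL}_2(\mathbb F_3)$ acts by $-1$. In both cases the character is determined, and so $G_\circ$ is determined up to conjugation by a diagonal matrix. After scaling, this matrix lies in $\TT$.
\end{proof}

We denote a group of the second kind by $\BB$. Its existence follows from Lemma~\ref{lem:stabilizers}. The element $-1$ has no fixed points in $\TT$, so $\Qu\subset\BB$ acts freely on $\TT$.

The fixed locus of $\A_4$ consists of the four points $(c,c,c,c)$ with $c^4=1$. We call this set $\Omega$ and denote its points by $1,i,-1,-i$. The other $\A_4$-orbits in $\TT$ of length less than $12$ are the permutations of $(a,a,a,a^{-3})$, of length $4$, and the permutations of $(a,a,b,b)$ with $ab=\pm1$, of length $6$.

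The normalizer of $\A_4$ in $\Aut(X)$ is $\Sym_4\times\mathfrak D$, where $\mathfrak D=\mumu_4\rtimes\langle\iota\rangle$ acts on $\Omega$ as the symmetry group of a square. If $G_\circ=\A_4$, we write $\overline G$ for the image of $G$ in $\mathfrak D$.

\begin{lemma}\label{lem:Gbar}
Suppose that $G_\circ=\A_4$ and that $G$ has no fixed point. Then either $-1\in\overline G$, or $\overline G=\langle\theta\rangle$ up to conjugation. The groups with $\overline G=\langle\theta\rangle$ are the three groups in Theorem~\ref{thm:main}(1).
\end{lemma}

\begin{proof}
A subgroup of $\mathfrak D$ that does not contain $-1$ has order at most $2$. The reflections without fixed points in $\Omega$ are $\theta$ and $-\theta$, and they are conjugate in $\mathfrak D$. The last assertion follows by listing the subgroups of $(\Sym_4/\A_4)\times\langle\theta\rangle$.
\end{proof}

\section{Curves}\label{sec:curves}

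\subsection{Ends of invariant curves}
Let $Z$ be a $G$-irreducible curve that meets $\TT$. An \emph{end} of $Z$ is a point $p$ of its normalization that lies over $D$. We attach to it the non-zero vector
\[
v_p=(\ord_pt_1,\dots,\ord_pt_4),
\]
whose entries add up to zero. The vectors attached to one component of $Z$ add up to zero as well. If $\|v\|$ denotes the sum of the positive entries of $v$, then $H\cdot Z=\sum_p\|v_p\|$.

\begin{proposition}\label{prop:ends}
The degree of $Z$ is divisible by $12$. If it equals $12$, then $G^+$ is transitive on the components of $Z$, and $p\mapsto v_p$ is a bijection onto the $\A_4$-orbit of one of the following vectors:
\[
\mathrm{I}\colon\ (1,-1,0,0),\qquad \mathrm{II}\colon\ (1,1,-1,-1),\qquad \mathrm{III}\colon\ \pm(3,-1,-1,-1).
\]
In these three cases the stabilizer of $Z$ in $\TT$ lies in $\{1\}$, $\{\pm1\}$ and $\mumu_4$, respectively. The curve $Z$ is smooth at the points of $Z\cap D$. It contains all six nodes in type $\mathrm{II}$, and none otherwise.
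\end{proposition}

\begin{proof}
The multiset of the vectors $v_p$ is $\A_4$-invariant. An orbit with trivial stabilizer contributes $12\|v\|$ to the degree. The other orbits are those of $k(1,1,-1,-1)$ and $k(3,-1,-1,-1)$, and they contribute $6\cdot2|k|$ and $4\cdot3|k|$. This applies to every $G^+$-orbit of components, and proves the first two assertions.

A translation $\tau$ that preserves $Z$ does not change $v_p$, so it fixes every end. A monomial of order zero at an end has a finite non-zero value there, so it equals $1$ at $\tau$. Apply this to the monomials $t_j$ in type I, to $t_j/t_k$ and $t_jt_k$ in type II, and to $t_j/t_k$ in type III.

The vector $v_p$ determines the torus orbit over which $p$ lies, and distinct ends lie over distinct orbits. These orbits are nodes exactly in type II. Every branch is smooth, because some entry of $v_p$ equals $\pm1$.
\end{proof}

\subsection{Invariant curves for the group $\BB$}
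Let $\varepsilon_6$ be a primitive sixth root of unity. Let $Z_2$ and $Z_3$ be the closures in $X$ of the following curves in $\TT$:
\begin{align}
Z_2&\colon\quad u_2=\frac{u_1-1}{u_1+1},\quad u_3=\frac{u_1-i}{u_1+i};\label{eq:Z2}\\
Z_3&\colon\quad t_3=t_1+t_2,\quad t_4=t_1+\varepsilon_6t_2.\label{eq:Z3}
\end{align}
The curve $Z_2$ is the double cover of the $u_1$-line branched at $0,\infty,\pm1,\pm i$. The curve $Z_3$ is isomorphic to a smooth plane quartic. Both have degree $12$ in $X$, and their types are II and III. Let $G_2$ and $G_3$ be their stabilizers in $\Aut(X)$.

\begin{lemma}\label{lem:stabilizers}
The groups $G_2$ and $G_3$ have order $48$ and are not conjugate. Each contains a conjugate of $\BB$, and this is its only proper subgroup whose image in $\WW$ contains $\A_4$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:ends}, we have $T_{G_2}=\{\pm1\}$ and $T_{G_3}=\mumu_4$.

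A M\"obius transformation of the $u_1$-line comes from $G_2$ exactly when it sends every $u_j$ to a multiple of some $u_k^{\pm1}$. This means that it permutes the pairs $\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$. Thus $G_2/\{\pm1\}\cong\Sym_4$, and $G_2$ is the automorphism group $\mathrm{GL}_2(\mathbb F_3)$ of the curve $y^2=x^5-x$.

The group $G_3$ preserves the vectors of the ends of $Z_3$, so it consists of monomial matrices. These preserve the plane $U\subset\CC^4$ given by \eqref{eq:Z3}. The four points $\{t_j=0\}$ of $\PP(U)$ have cross-ratio $\varepsilon_6$, and the permutations preserving it are the even ones. Each of them lifts to a monomial matrix preserving $U$, which can be scaled into $\TT\rtimes\A_4$. Thus $W_{G_3}=\A_4$. Since $\A_4$ has no irreducible two-dimensional representation, $(G_3)_\circ\cong\mathrm{SL}_2(\mathbb F_3)$.

Finally, no proper subgroup of $\mathrm{SL}_2(\mathbb F_3)$ maps onto $\A_4$. So every subgroup in question contains the copy of $\BB$, which has index $2$.
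\end{proof}

\begin{proposition}\label{prop:Bcurves}
Let $Z$ be a $\BB$-irreducible curve of degree $12$ that meets $\TT$. Then an automorphism of $X$ takes $Z$ to $Z_2$ or to $Z_3$.
\end{proposition}

\begin{proof}
Since $-1\in\BB$, the type of $Z$ is II or III.

Suppose that it is II. If $Z$ is reducible, it has three components with two ends each. Then $t_1$ has degree $1$ on a component, and $\Qu$ acts faithfully on it, contrary to Lemma~\ref{lem:Q8}. So $Z$ is irreducible. Each $u_j$ has one double zero and one double pole, so it is a coordinate on $Z/\{\pm1\}\cong\PP^1$. The group $\A_4$ acts faithfully on this line, and the zero and the pole of $u_j$ are the fixed points of one of its three involutions. In a suitable coordinate these pairs are $\{0,\infty\}$, $\{\pm1\}$, $\{\pm i\}$. After permuting, inverting and rescaling the $u_j$, we get $Z_2$.

Suppose that the type is III. Applying $\iota$ if needed, we may assume that the vectors of the ends are the permutations of $(3,-1,-1,-1)$. No non-empty proper subset of them has sum zero, so $Z$ is irreducible. The map $[t_1:\dots:t_4]\colon Z\to\PP^3$ is given by a line bundle of degree $4$ and factors through $Z/\{\pm1\}$. So its image is a line or a conic. Since $-1$ is a commutator in $\BB$, there is no invariant subspace of odd dimension in $\CC^4$. Hence the image is a line $\PP(U)$. Exactly one homogeneous coordinate vanishes at each end, so the four points $\{t_j=0\}$ of $\PP(U)$ are distinct. They are permuted by $\A_4$, so their cross-ratio is $\varepsilon_6^{\pm1}$. Therefore an element of $\TT\rtimes\Sym_4$ takes $U$ to the plane \eqref{eq:Z3}.
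\end{proof}

\subsection{Invariant curves for groups containing $\A_4$}

\begin{proposition}\label{prop:A4curves}
Suppose that $G_\circ=\A_4$ and that $G$ has no fixed point. Let $Z$ be a $G$-irreducible curve of degree $12$ that meets $\TT$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $Z$ consists of the three permutations of the curve $\{(t,t,\epsilon/t,\epsilon/t)\}$, where $\epsilon=\pm1$.
\item[(b)] $Z$ consists of the six conics $\{t_j=t_k=a\}$ for some $a\in\CC^*$.
\item[(c)] $Z$ is smooth and its components have genus at most $1$. The curve $Z'=(12)Z$ has no component in common with $Z$, and $Z\cup Z'$ is the base scheme of a pencil $\mathcal P\subset|H|$ of $\A_4$-invariant surfaces.
\end{enumerate}
If $Z$ has type $\mathrm{II}$ in case \textup{(c)}, then $\mathcal P$ is spanned by $e_1-a_1$ and $e_3-a_3$ for some $a_1,a_3\in\CC$, and $Z$ has one or three components, all rational. It has three if $a_1=a_3=0$.
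\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ends} applied to $\A_4$, this group is transitive on the components of $Z$. The four curves fixed by elements of order $3$ have total degree $24$. The curves fixed by involutions give (a). So we may assume that a general point of $Z$ has trivial stabilizer in $\A_4$.

Consider the quotient map $q=(e_1,e_2,e_3)\colon\TT\to\TT/\Sym_4=\mathbb A^3$. It is given by sections of $H$, and its degree on $Z$ is at least $12$. Hence this degree is $12$, the image of $Z\cap\TT$ is a line $\Lambda$, and the closure of $q^{-1}(\Lambda)$ is $Z\cup Z'$. We view $\Lambda$ as a family of polynomials
\[
\prod_j(t-t_j)=P(t)+sQ(t),\qquad s\in\CC,
\]
where $P$ is monic of degree $4$, $P(0)=1$, $\deg Q\leq3$ and $Q(0)=0$. If the general polynomial has a multiple root, this root is constant by Bertini's theorem, and we get (b). Assume that it has none. Then $Z$ and $Z'$ have no common component, so the monodromy group of $P+sQ$ lies in $\A_4$.

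The curve $Z$ does not meet $\Omega$. Otherwise it would contain two points $a,b$ of $\Omega$, because $G$ has no fixed point. Then $\Lambda$ would be spanned by $(t-a)^4$ and $(t-b)^4$, and the monodromy would contain a $4$-cycle.

Let $k$ be the degree of the rational function $-P/Q$. The product of the roots is constant, so $k\neq1$. Also $k\neq2$, since the monodromy contains no transposition. Thus $P$ and $Q$ have at most one common root. Each branch point contributes $2$ to the ramification divisor of $-P/Q$, which has degree $2k-2\leq6$. So every component of $Z$ is birational to a Galois cover of $\PP^1$ with at most three branch points, each of order $2$ or $3$. Its genus is therefore at most $1$.

Let us check that $Z$ is smooth at a point $O\in\TT$ lying over $s_0$. We have $(Z\cap\TT)/\A_4\cong\Lambda$, so this is clear if the stabilizer of $O$ is trivial. Otherwise the roots of $P+s_0Q$ have multiplicities $(3,1)$ or $(2,2)$, and the stabilizer has order $r=3$ or $r=2$. A multiple root $c$ is not a root of $Q$, since then the local monodromy would be a transposition. So the local monodromy has order $r$. Hence $Z$ has one branch at $O$, and $t_j-c$ is a uniformizer on it for a suitable $j$.

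The affine equations of $\Lambda$ give a pencil $\mathcal P\subset|H|$ without fixed components. Its base scheme is a Cohen--Macaulay curve of degree $24$ that contains $Z\cup Z'$, so it equals $Z\cup Z'$. This proves (c).

At an end of type II, the function $e_2$ has a double pole, while $e_1$ and $e_3$ have at most simple poles. All three are affine functions of $s$, so $e_1$ and $e_3$ are constant on $Z$, and we may take $Q=t^2$. Then $k=4$, and the three branch points have orders $(2,2,2)$ or $(2,3,3)$. In the first case the monodromy is the Klein group and $Z$ consists of three rational curves. In the second it is $\A_4$ and $Z$ is one rational curve. If $a_1=a_3=0$, the roots are $\pm t^{\pm1}$, which is the first case.
\end{proof}

\section{Birational rigidity}\label{sec:rigidity}

In this section $\M$ is a $G$-invariant mobile linear system on $X$, so that $M\sim_\QQ H$.

\subsection{Groups with large toric kernel}

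\begin{lemma}\label{lem:boundary}
No center of $(X,M)$ is contained in $D$.
\end{lemma}

\begin{proof}
Every effective $\QQ$-divisor of bidegree $(1,1)$ on $\PP^1\times\PP^1$ is log canonical. By Lemma~\ref{lem:local}(3), a center contained in $D_{jk}$ must be a node. The order $\nu$ of $M$ along the exceptional divisor over a node is the same for all six nodes. The surface $D_{jk}$ contains two of them, and they do not lie on one ruling. A general curve of bidegree $(1,1)$ through both has degree $2$, so $2\geq2\nu$. Now use Lemma~\ref{lem:local}(5).
\end{proof}

\begin{lemma}\label{lem:degree}
If a curve is a center of $(X,M)$, then its $G$-orbit $Z$ meets $\TT$ and has degree $12$.
\end{lemma}

\begin{proof}
We have $24=H\cdot M^2>H\cdot Z$ by Lemma~\ref{lem:local}(1). Apply Lemma~\ref{lem:boundary} and Proposition~\ref{prop:ends}.
\end{proof}

\begin{proposition}\label{prop:six}
Suppose that no curve is a center of $(X,M)$, and let $\Sigma\subset\TT$ be the set of all centers. Then every function on $\Sigma$ is a linear combination of
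\begin{equation}\label{eq:six}
1,\quad t_3,\quad t_4,\quad t_3t_4,\quad t_1^{-1},\quad t_2^{-1}.
\end{equation}
In particular, $|\Sigma|\leq6$.
\end{proposition}

\begin{proof}
Let $Z$ be a $G$-irreducible base curve of $\M$ that meets $\TT$, and put $m=\mult_ZM\leq1$. A general surface $S_a$ meets $Z$ transversally in $\frac14H\cdot Z\geq3$ points. The local self-intersection of $M|_{S_a}$ is the same at all of them. Since $(M|_{S_a})^2=6$, it is at most $2$. By Theorem~\ref{thm:DP}, the log canonical threshold of $M|_{S_a}$ at these points is at least
\[
\frac1m+\frac m2\geq\frac32 .
\]
So for $c<\frac32$, the pair $(X,cM)$ is Kawamata log terminal outside finitely many points of $\TT$.

Let $E$ be a divisor with negative discrepancy over a point of $\Sigma$, and let $\alpha\geq3$ be its log discrepancy over $X$. Then $\ord_EM>\alpha-1\geq\frac23\alpha$; compare \cite[Remark 3.6]{CSZ}. Fix a rational $c<\frac32$ such that $(X,cM)$ is not log canonical at any point of $\Sigma$.

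Take a projective toric resolution $\pi\colon\widetilde X\to X$ and put
\[
\Theta=\tfrac32\pi^*D+\tfrac12\operatorname{div}(t_1t_2),\qquad \Delta=\lceil\Theta\rceil-\Theta,\qquad L=K_{\widetilde X}+\lceil\Theta\rceil .
\]
The divisor $L-K_{\widetilde X}-\Delta-c\pi^*M\sim_\QQ(\frac32-c)\pi^*H$ is nef and big. By Nadel vanishing \cite[\S9.4]{Laz}, we have $H^1(\mathcal J\otimes\mathcal O(L))=0$, where $\mathcal J$ is the multiplier ideal of $\Delta+c\pi^*M$. The support of $\Delta$ misses $\TT$, so the points of $\Sigma$ are isolated zeros of $\mathcal J$. Hence $H^0(L)\to\CC^\Sigma$ is surjective.

Represent $-K_{\widetilde X}$ by the toric boundary. Then $H^0(L)$ is spanned by monomials $t_1^{k_1}\cdots t_4^{k_4}$. The conditions along the surfaces $D_{jk}$ say that any two of the numbers $k_1+\frac12$, $k_2+\frac12$, $k_3$, $k_4$ differ by less than $\frac32$. Normalize $k_1=0$. Then $k_3,k_4\in\{0,1\}$, and either $k_2=0$, or $(k_2,k_3,k_4)$ is $(-1,0,0)$ or $(1,1,1)$. These are the monomials \eqref{eq:six}.
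\end{proof}

\begin{theorem}\label{thm:large}
If $T_G\not\subset\mumu_4$, then $(X,M)$ is canonical. If $T_G\subset\mumu_4$ and $G_\circ=\BB$, then either $(X,M)$ is canonical, or $\mult_ZM>1$ for a $G$-invariant curve $Z$ that is an image of $Z_2$ or $Z_3$ under $\Aut(X)$.
\end{theorem}

\begin{proof}
Let $T_G\not\subset\mumu_4$. No curve is a center, by Lemma~\ref{lem:degree} and Proposition~\ref{prop:ends}. Every orbit in $\TT$ has more than six points by Lemma~\ref{lem:smallkernel}, so there are no centers at all by Proposition~\ref{prop:six}.

Let $G_\circ=\BB$. Every orbit in $\TT$ has at least eight points. So if $(X,M)$ is not canonical, some curve is a center. Apply Lemma~\ref{lem:degree} and Proposition~\ref{prop:Bcurves}.
\end{proof}

\subsection{Groups containing $\A_4$}\label{sub:A4}
In this subsection and the next, $G_\circ=\A_4$ and $G$ has no fixed point. We call a $G$-invariant curve \emph{special} if it is as in Proposition~\ref{prop:A4curves}(c), has type II, and is irreducible.

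\begin{lemma}\label{lem:K3}
In case \textup{(c)} of Proposition~\ref{prop:A4curves}, a general member $S$ of $\mathcal P$ is a K3 surface. It is smooth in types $\mathrm I$ and $\mathrm{III}$. In type $\mathrm{II}$ its singularities are six $A_1$ points, at the nodes of $X$.
\end{lemma}

\begin{proof}
The base scheme is a union of two smooth curves. So it is smooth outside a finite set and has embedding dimension at most $2$ everywhere. With Bertini's theorem, this shows that $S$ is smooth away from the nodes of $X$ in the base locus. Near the node $(0,0,\infty,\infty)$, the threefold is $t_1t_2=t_3^{-1}t_4^{-1}$. The local equations of the members $e_1-a_1$ and $e_3-a_3$ have linear parts $t_3^{-1}+t_4^{-1}$ and $t_1+t_2$. A general combination of these cuts a smooth conic on the exceptional quadric.
\end{proof}

\begin{lemma}\label{lem:A4curves}
If a curve is a center of $(X,M)$, then it is special.
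\end{lemma}

\begin{proof}
Let $Z$ be its $G$-orbit, so that $\mult_ZM>1$. We go through the cases of Proposition~\ref{prop:A4curves}. In case (a), the surface $\Pi_\epsilon$ contains two components of $Z$, each of bidegree $(1,1)$, while $M|_{\Pi_\epsilon}$ has bidegree $(2,2)$. In case (b), the surface $S_a$ contains three of the conics, while $M|_{S_a}$ has degree $6$. So these cases are impossible.

In case (c), let $S\in\mathcal P$ be general. Then $H|_S\sim Z+Z'$. Write $M|_S=aZ+bZ'+R$, where $R$ is effective and contains no component of $Z\cup Z'$. We have $a>1$. Comparing degrees gives $a+b\leq2$, so $b<1$. Now
\[
0\leq R\cdot Z'=(1-a)\bigl(12-(Z')^2\bigr)+(1-b)(Z')^2 ,
\]
which forces $(Z')^2>0$. In types I and III, adjunction gives $(Z')^2\leq0$. In type II each $A_1$ point adds $\frac12$ to the self-intersection, so $(Z')^2=3-2r$, where $r$ is the number of components. Hence $r=1$.
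\end{proof}

\begin{lemma}\label{lem:special}
If there is a special curve $Z$, then $G\cong\Sym_4$ is its full stabilizer in $\Aut(X)$, and $-1\notin\overline G$. The elements of $G\setminus\A_4$ act non-trivially on $\mathcal P$.
\end{lemma}

\begin{proof}
An automorphism of $X$ fixing $Z$ pointwise fixes the vectors of all ends. It is then a translation, and so it is trivial. Thus the stabilizer of $Z$ embeds in $\mathrm{PGL}_2(\CC)$. It contains $\A_4$ and preserves a set of six points, so it is $\A_4$ or $\Sym_4$. Since $G\neq\A_4$, the first claim follows, and $|\overline G|=2$. If $-1\in\overline G$, then $a_1=a_3=0$, and $Z$ is reducible. So $\overline G$ is generated by $\theta$ or $-\theta$, and these interchange $e_1$ and $e_3$ up to scalars.
\end{proof}

\begin{lemma}\label{lem:A4points}
Suppose that $(X,M)$ is not canonical and that no curve is a center. Then $-1\notin\overline G$, and $M$ has multiplicity greater than $2$ at a point of $\Omega$.
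\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of centers. By Proposition~\ref{prop:six}, it contains no $\A_4$-orbit of length $12$. On the orbit of $(a,a,b,b)$, where $ab=\epsilon=\pm1$, every coordinate satisfies $t_j+\epsilon t_j^{-1}=a+b$. Therefore $\epsilon(t_1^{-1}+t_2^{-1})=t_3+t_4$ on this orbit. The functions \eqref{eq:six} are thus dependent on it, so $\Sigma$ contains no orbit of length $6$.

Suppose that $\Sigma$ contains $(a,a,a,a^{-3})$ with $a^4\neq1$. On $S_a$, consider the curves $C_j=\{t_j=a\}$ for $j=2,3,4$. They satisfy $C_j^2=0$ and form an anticanonical triangle whose three vertices lie in $\Sigma$. By symmetry, they have the same coefficient $c$ in $M|_{S_a}$, and so $c\leq1$. The pair $(S_a,M|_{S_a})$ is not log canonical at the two vertices on $C_2$. Inversion of adjunction on $C_2$ gives
\[
2=(M|_{S_a}-cC_2)\cdot C_2>1+1,
\]
which is absurd.

So $\Sigma\subset\Omega$, and $M$ has multiplicity greater than $2$ at the points of $\Sigma$ by Lemma~\ref{lem:local}(4). If $-1\in\overline G$, then $\Sigma$ contains two points $a$ and $-a$. They lie on $\Pi_{a^2}$, and not on one ruling. A general curve of bidegree $(1,1)$ through both has degree $4$, and we get $4>2+2$.
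\end{proof}

\begin{corollary}\label{cor:minusone}
If $-1\in\overline G$, then $(X,M)$ is canonical.\qed
\end{corollary}

\subsection{Two birational involutions}
Now let $\overline G=\langle\theta\rangle$. The $G$-orbits in $\Omega$ are $\{1,i\}$ and $\{-1,-i\}$. They are interchanged by the translation $-1$, which commutes with $G$.

\begin{proposition}\label{prop:rho}
For each of these two orbits, there is a $G$-equivariant birational involution of $X$ that extracts the exceptional divisors of its blow-up.
\end{proposition}

\begin{proof}
It is enough to treat $\{1,i\}$. Put $z_j=(t_j-1)/(t_j-i)$, and let $\sigma_k$ be the elementary symmetric functions of the $z_j$. The two points are $z=0$ and $z=\infty$, the involution $\theta$ is $z_j\mapsto-i/z_j$, and $X$ is given by
\[
(1-i)\sigma_1-2\sigma_2+(1+i)\sigma_3=0 .
\]
Let $W\to X$ be the blow-up of the two points. The six sections $z_jz_k$ of $H$, for $j<k$, vanish doubly at both, so they are sections of $-K_W$. Their common zeros in $(\PP^1)^4$ have at least three coordinates equal to $0$, or at least three equal to $\infty$. On $X$ this leaves only our two points. The exceptional plane over $z=0$ is $\{\sigma_1=0\}\subset\PP^3$, and the quadrics $z_jz_k$ have no common zero on it. The same holds over $z=\infty$ by symmetry.

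So these sections define a morphism on $W$. The function field of its image is generated by the ratios $z_j/z_k$, and it is $G$-invariant. The morphism has degree $2$, and its covering involution is
\[
\rho(z)=-i\,\frac{\sigma_1}{\sigma_3}\,z .
\]
It commutes with $G$ and is regular on the Stein factorization $\overline W$. As $W$ is terminal and $W\to\overline W$ is crepant, $\Div(W)$ is the set of divisors with discrepancy $0$ over $\overline W$. Hence $\rho$ permutes $\Div(W)$. It does not preserve $\Div(X)$, because it contracts the surface $\{\sigma_1=0\}$. The two exceptional divisors form one $G$-orbit, so $\rho$ extracts them.
\end{proof}

\begin{proposition}\label{prop:kappa}
Let $Z$ be a special curve, and let $E$ be the divisor obtained by blowing up its generic point. There is a birational involution of $X$ that normalizes $G$ and extracts $E$.
\end{proposition}

\begin{proof}
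\emph{Step 1: an involution of the generic member.}
Let $S$ be the minimal resolution of the generic member of $\mathcal P$. It is a K3 surface over $\CC(\PP^1)$ with an action of $\A_4$, and its function field is $\CC(X)$. It contains the $(-2)$-curve $Z'$ and six disjoint $(-2)$-curves $R_1,\dots,R_6$ over the nodes, with $R_j\cdot Z'=1$. Put $L=2Z'+\sum R_j$. Then
\[
L^2=4,\qquad L\cdot Z'=2,\qquad L\cdot R_j=0 .
\]
The $R_j$ are fixed components of $|L-Z'|$, so $h^0(L-Z')=1$. By Riemann--Roch, $h^0(L)\geq4$. Hence $h^0(L)=4$, and $H^0(L)\to H^0(L|_{Z'})$ is surjective. It follows that $|L|$ has no base point on $Z'$ or on the $R_j$, so it has none at all. It maps $S$ either with degree $2$ onto a quadric, or birationally onto a quartic in $\PP^3$. In the first case, let $\kappa$ be the covering involution.

Consider the second case. Since $\A_4$ acts faithfully on $Z'$, the representation $H^0(L|_{Z'})$ is irreducible. So we can choose coordinates $w_0,\dots,w_3$ such that $w_0$ is the invariant equation of $L$, and $\A_4$ acts on $w_1,w_2,w_3$ by cyclic permutations and even sign changes. The equation of the quartic is semi-invariant, so it is a combination of the monomials $w_j^2w_k^2$ and $w_0w_1w_2w_3$. If it is invariant, it is preserved by $w_1\leftrightarrow w_2$. If it is not, it does not contain $w_0w_1w_2w_3$, and it is preserved by $w_0\mapsto-w_0$. Let $\kappa$ be the induced involution of $S$.

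In all cases, $\kappa$ preserves the divisor $L$, normalizes $\A_4$, and does not lie in $\A_4$. We regard it as a birational involution of $X$ that acts trivially on $\mathcal P$. By Lemma~\ref{lem:special}, we have $\kappa\notin G$.

\emph{Step 2: the action on divisors.}
Let $N_1,\dots,N_6$ be the exceptional divisors of the blow-up of the nodes, and let $E'$ be the divisor obtained by blowing up $Z'$. The blow-up of the nodes is crepant for $(X,\mathcal P)$. By the local equations in the proof of Lemma~\ref{lem:K3}, after this blow-up the general member is smooth, and the base scheme is the reduced strict transform of $Z\cup Z'$. So $(X,\mathcal P)$ is canonical, and its divisors of discrepancy $0$ form the set
\[
\Div(X)\cup\{E,E',N_1,\dots,N_6\}.
\]
On any resolution $\widetilde X$ of the pencil, the discrepancy divisor is the only effective member of $|K_{\widetilde X}+\widetilde{\mathcal P}|$. Therefore $\kappa$ permutes this set. The divisors $E'$ and $N_j$ correspond to the curves $Z'$ and $R_j$ on $S$, and $\kappa$ preserves $L$. So $\kappa$ permutes the set $\mathcal V=\Div(X)\cup\{E\}$.

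A birational map that permutes $\mathcal V$ and fixes $E$ is an automorphism of $X$ preserving $Z$, so it lies in $G$. Thus $\kappa$ does not fix $E$, which means that it extracts $E$.

\emph{Step 3: $\kappa$ normalizes $G$.}
Take the $\QQ$-vector space with basis $\mathcal V$, divide it by the principal divisors, and let $\mathcal C$ be the $\A_4$-invariant part of the quotient. It is spanned by $E$ and the pull-back of $H$, so $G$ acts on it trivially. The involution $\kappa$ acts on $\mathcal C$, since it normalizes $\A_4$. For $g\in G$, the map $\kappa g\kappa$ therefore fixes the class of $E$. Being exceptional, $E$ is the only effective $\QQ$-divisor in its class. So $\kappa g\kappa$ fixes $E$, and it lies in $G$.
\end{proof}

\subsection{Groups with a fixed point}

\begin{proposition}\label{prop:fixed}
If $G$ has a fixed point, then it is conjugate to a subgroup of $\WW$, and $X$ is not $G$-solid.
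\end{proposition}

\begin{proof}
No torus orbit in $D$ is $\A_4$-invariant, so the fixed point lies in $\TT$. A translation takes it to the identity, whose stabilizer is $\WW$. Put $z_j=(t_j-1)/(t_j+1)$, and let $\sigma_k$ be the elementary symmetric functions of the $z_j$. Then $X$ is given by $\sigma_1+\sigma_3=0$, and $\iota$ acts by $z\mapsto-z$. The function $\sigma_1$ defines an equivariant map $X\dashrightarrow\PP^1$. Its general fiber is birational to a cubic surface, so it is uniruled. The relative equivariant Minimal Model Program then gives a $G$-Mori fiber space with a base of positive dimension.
\end{proof}

\section{The other Fano models}\label{sec:models}

We write $\tau=-1$ for the central element of $\BB$. The subgroups of $\BB$ of index at most $7$ have index $1$, $3$, $4$ or $6$, and all of them contain $\tau$. Those of index less than $4$ contain $\Qu$.

\subsection{The threefold $X_2$}
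Consider three pairs of linear forms on $\CC^2$:
\[
(\beta_1,\beta_1')=(\xi,\eta),\qquad(\beta_2,\beta_2')=(\xi-\eta,\xi+\eta),\qquad(\beta_3,\beta_3')=(\xi-i\eta,\xi+i\eta).
\]
Define $p_j\in\PP^1$ by $u_j=\beta_j(p_j)/\beta_j'(p_j)$. Then $Z_2$ is given by $p_1=p_2=p_3$. So $G_2$ acts on $(p_1,p_2,p_3)$ by permutations combined with simultaneous M\"obius transformations. Let $F_1\subset X$ be the irreducible surface $\{p_2=p_3\}$, and define $F_2$ and $F_3$ in the same way. Let $E$ be the divisor obtained by blowing up $Z_2$.

On the four-dimensional space $\{(z_1,z_2,z_3)\in(\CC^2)^3\mid z_1+z_2+z_3=0\}$, put
\[
\ell_j=\beta_j(z_j),\qquad\ell_j'=\beta_j'(z_j),\qquad f_j=\ell_j\ell_j' .
\]
The six forms $\beta_j,\beta_j'$ are pairwise independent, so any four of the forms $\ell_j,\ell_j'$ are independent. Define
\[
X_2=\{w_2w_3=f_1,\ \ w_3w_1=f_2,\ \ w_1w_2=f_3\}\subset\PP^6_{w,z}.
\]
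The locus $\{w=0\}$ consists of eight smooth points of $X_2$. At each of them, exactly one form from every pair $\ell_j,\ell_j'$ vanishes. The locus $\{z=0\}$ consists of the three coordinate points $P_1,P_2,P_3$. The chart $w_1=1$ is the hypersurface $f_1=f_2f_3$ in $\CC^4$. At a singular point both sides vanish, by Euler's formula. Comparing differentials, we see that at least four of the six forms vanish there, so $z=0$. Thus $X_2$ is a terminal Fano threefold of degree $8$, singular only at the $cA_3$ points $P_j$.

Let $W\to X_2$ be the weighted blow-up of $P_1$ with weight $2$ for $z_1$ and weight $1$ for $z_2$. Its exceptional divisor has discrepancy $1$ and equals
\begin{equation}\label{eq:F}
\{\ell_1\ell_1'=(\beta_2\beta_2'\beta_3\beta_3')(z_2)\}\subset\PP(2,2,1,1).
\end{equation}
Along this divisor $W$ is smooth, except for two points of type $\frac12(1,1,1)$ where $z_2=0$.

\begin{lemma}\label{lem:X2}
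Let $\BB\subset G\subset G_2$. Then $X_2$ is a $G$-Fano threefold, and there is a $G$-birational map $X\dashrightarrow X_2$ that extracts $E$. Its inverse extracts $F_1,F_2,F_3$, and $F_1$ is the divisor \eqref{eq:F}.
\end{lemma}

\begin{proof}
Let $\delta=\det(z_1,z_2)$. The formulas
\[
p_j=[z_j],\qquad t_1=\frac{w_1w_2w_3}{\ell_1'\ell_2'\ell_3'},\qquad w_j=\frac{t_1\ell_1'\ell_2'\ell_3'}{f_j}
\]
identify $X_2\setminus\{w_1w_2w_3\delta=0\}$ with $\TT\setminus\bigcup F_j$. We compare the remaining divisors.

If $z_j=\lambda_j(p_j,1)$, then $[\lambda_1:\lambda_2:\lambda_3]=[p_2-p_3:p_3-p_1:p_1-p_2]$. So the quadric $\{\delta=0\}\subset\PP^3$ is the exceptional divisor of the blow-up of the diagonal in $(\PP^1)^3$. The only divisor over it is $E$.

The locus $\{w_1w_2w_3=0\}$ consists of twelve quadric surfaces. Along $\{w_1=\ell_2=\ell_3=0\}$, the function $t_1$ has a zero and $t_2$ has a pole. The functions $t_3t_4=\ell_1'/\ell_1$ and $t_3=\ell_1'\ell_3'/(w_2\ell_2')$ are algebraically independent on it. So this surface is $D_{12}$. The other eleven correspond to the other $D_{jk}$ in the same way.

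Hence $\Div(X_2)$ is obtained from $\Div(X)$ by adding $E$ and removing the $F_j$. This set is $G$-invariant, so $G$ acts regularly on $X_2$. One orbit of divisors was added and one was removed, so $\rk\Cl(X_2)^G=1$. On the divisor \eqref{eq:F} we have $p_2=p_3$, while $u_1$ and $p_2$ are independent. So this divisor is $F_1$.
\end{proof}

The group $\BB$ acts linearly on $H^0(-K_{X_2})$, and $\tau$ acts on $\PP^6$ by $(w,z)\mapsto(w,-z)$. As $\tau$ is a commutator, it acts by $1$ on the span of the $w_j$ and by $-1$ on the forms in $z$. The latter space is therefore a sum of two irreducible two-dimensional representations. The former is irreducible. Indeed, $w_j/w_k=f_k/f_j$, so the $w_j$ have three distinct $\Qu$-characters, and $\BB$ permutes the $P_j$ transitively.

\begin{proposition}\label{prop:X2}
Let $\M$ be a $\BB$-invariant mobile linear system on $X_2$. If $\ord_{F_1}M\leq1$, then $(X_2,M)$ is canonical.
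\end{proposition}

\begin{proof}
\emph{Singular points.} Put $a=\ord_{F_1}M$, and let $M_W$ be the transform of $M$ on $W$. Since $a\leq1$, it is enough to show that no center of $(W,M_W)$ lies in $F_1$. We have $M_W|_{F_1}\sim_\QQ a\,\mathcal O(1)$ and $\mathcal O(1)^2=1$.

The group $\Qu$ interchanges the two singular points of $W$ on $F_1$, so $M_W$ has the same order $\nu$ on their blow-ups. A general curve in $|\mathcal O(1)|$ passes through both. Thus $2\nu\leq a\leq1$, and Lemma~\ref{lem:local}(6) applies.

Let $O\in F_1$ be any other point. Since $\Qu$ has no fixed point on the line of the $[z_2]$, some translate $O'$ of $O$ has a different value of $[z_2]$. The system $|\mathcal O(2)|$ embeds $F_1$ in $\PP^4$ as an intersection of two quadrics. The line $OO'$ does not lie in $F_1$, because the linear projection given by the quadratic forms in $z_2$ maps $F_1$ to a smooth conic and separates $O$ from $O'$. A general hyperplane through this line gives $2\mult_OM_W\leq2a\leq2$. So Lemma~\ref{lem:local}(1) applies, and no $P_j$ is a center.

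\emph{Smooth points.} The only $\Qu$-fixed points of $X_2$ are the $P_j$, so the orbit of a smooth point has at least four points. If it were contained in a line, that line would lie on $X_2$. But invariant lines lie in $\{w=0\}$, which meets $X_2$ in a finite set. Suppose that the points of the orbit are centers. Choose four of them by Lemma~\ref{lem:four}, and intersect $M^2$ with a general quadric through them. Lemma~\ref{lem:local}(2) gives $16>4\cdot4$, a contradiction.

\emph{Curves.} Suppose that a curve is a center. Its $\BB$-orbit $C$ has degree at most $7$, and so has $r\in\{1,3,4,6\}$ components. The involution $\tau$ preserves each component. It acts non-trivially on it, since its fixed locus in $X_2$ is finite.

If $r=4$ or $r=6$, a component is a line joining some $P_j$ to one of the eight points with $w=0$. Its stabilizer fixes both points, so it lies in $\Qu$. An element of order $4$ interchanges the planes $\{\ell_k=0\}$ and $\{\ell_k'=0\}$ for two values of $k$, so it fixes none of the eight points. Thus the stabilizer has index $12$, a contradiction. If $r=3$, the components are lines or conics, contrary to Lemma~\ref{lem:Q8}.

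Let $r=1$. Then $C$ has geometric genus at least $2$ and degree at most $7$, so it does not span $\PP^6$. Hence $C$ projects onto an invariant line $\Lambda\subset\PP^3_z$, on which $\A_4$ acts faithfully. The form $f_1f_2f_3$ does not vanish on $\Lambda$, since otherwise all three $f_j$ would. Its zeros form an invariant divisor of degree $6$, so they are six distinct points. Therefore $C$ is birational to the double cover of $\Lambda$ branched at these points. As $w_j^2=f_1f_2f_3/f_j^2$, at each ramification point exactly one $w_j$ has a pole, and it is simple. So $\deg C=2+6=8$, a contradiction.
\end{proof}

\subsection{The threefold $X_3$}
Let $U\subset\CC^4$ be the plane \eqref{eq:Z3}, and let $U^\perp$ be the plane of all $b=(b_1,\dots,b_4)$ such that $\sum b_jt_j$ vanishes on $U$. The $b_j$ are pairwise independent linear forms on $U^\perp$. Take $q=(q_1,\dots,q_4)$ with $\sum q_j=0$, and consider the quartic
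\[
Y=\{b_1b_2b_3b_4=q_1q_2q_3q_4\}\subset\PP^4_{b,q}.
\]
Its singular points are the six points $P_{jk}=\{b=0,\ q_j=q_k=0\}$. The group $G_3$ acts on $b$ by the dual representation and permutes the $q_j$. These representations of $\BB$, of dimensions $2$ and $3$, are irreducible, and $\tau(b,q)=(-b,q)$.

The formulas $t_j=q_j/b_j$ define an equivariant birational map $Y\dashrightarrow X$. It identifies $\{\prod b_j\neq0\}$ with an open subset of
\[
\Bigl\{(t,[b])\in\TT\times\PP(U^\perp)\ \Big|\ \sum b_jt_j=0\Bigr\},
\]
which is the blow-up of $\TT$ along $Z_3$. In this subsection $E$ denotes the exceptional divisor of this blow-up. The complement of the open subset in the blow-up consists of the four irreducible surfaces $F_j=\{b_j=0\}$. Its complement in $Y$ consists of the sixteen planes $\{b_j=q_k=0\}$. The formulas for $t$ show that such a plane dominates $D_{kj}$ if $j\neq k$, and $F_j$ if $j=k$. Hence $\Div(Y)=\Div(X)\cup\{E\}$.

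The planes $F_j$ and $F_k$ meet only at $P_{jk}$. Near $P_{12}$, the quartic is $q_1q_2=b_1b_2b_3b_4$, after absorbing a unit into $q_1$. Replace it there by the graph of $(q_1/b_2,\ q_2/b_1)$, and do the same at the other five points. We obtain an equivariant small morphism $Y'\to Y$. Over $P_{12}$, the threefold $Y'$ has three charts:
\begin{itemize}
\item a smooth chart with coordinates $q_1$, $b_1$ and $s=b_2/q_1$, in which $F_2=\{s=0\}$;
\item a smooth chart with coordinates $q_2$, $b_2$ and $s'=b_1/q_2$, in which $F_1=\{s'=0\}$;
\item the node $(q_1/b_2)(q_2/b_1)=b_3b_4$.
\end{itemize}
The fiber over $P_{12}$ consists of two smooth rational curves that meet at the node. One meets $F_1$ transversally, and the other meets $F_2$ transversally. Let $\Gamma$ be the union of all twelve exceptional curves. They are permuted transitively by $\BB$.

On $Y'$, the $F_j$ are disjoint planes in the smooth locus. Let $F$ be their sum, and let $A=-K_{Y'}$ be the pull-back of the hyperplane class. By adjunction, $F_j$ has normal bundle $\mathcal O(-2)$. The divisor $2A+F$ is nef and big, and it is trivial exactly on the curves in $F$. By the base point free theorem, it defines a contraction $Y'\to X_3$ of the $F_j$ to points of type $\frac12(1,1,1)$. The pull-back of $-K_{X_3}$ is $A+\frac12F$. From
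\[
A^3=4,\qquad A^2\cdot F=4,\qquad A\cdot F^2=-8,\qquad F^3=16
\]
we get $(-K_{X_3})^3=6$. We have proved the following.

\begin{lemma}\label{lem:X3}
Let $\BB\subset G\subset G_3$. Then $X_3$ is a $G$-Fano threefold, and there is a $G$-birational map $X\dashrightarrow X_3$ that extracts $E$. Its inverse extracts $F_1,\dots,F_4$.\qed
\end{lemma}

\begin{proposition}\label{prop:X3}
Let $\M$ be a $\BB$-invariant mobile linear system on $X_3$. If $\ord_{F_1}M\leq\frac12$, then $(X_3,M)$ is canonical.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(6), no center contains a point of type $\frac12(1,1,1)$. The linear forms in $b$ give a pencil in $|-K_{X_3}|$. Let $S$ be a general member. The charts show that the base locus is $\Gamma$, and that $S$ is smooth at those points of $\Gamma$ where $X_3$ is smooth. Every component of $\Gamma$ has anticanonical degree $\frac12$, so $-K_{X_3}|_S\sim\Gamma$.

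\emph{Smooth points on $\Gamma$.} Write $M|_S=\gamma\Gamma+R$, where $R$ is effective and contains no component of $\Gamma$. Then $R\sim_\QQ-(1-\gamma)K_{X_3}|_S$, and $\gamma\leq1$. At a smooth point $O$ of $X_3$ on $\Gamma$, we get $\mult_OM\leq\gamma+\frac12(1-\gamma)\leq1$. So neither $O$ nor a component of $\Gamma$ is a center.

\emph{Nodes.} Blow up the six nodes. Let $N$ be the exceptional divisor, let $\nu$ be the order of $M$ along its components, and let $L$ be the pull-back of $-2K_{X_3}$ minus $N$. Then $L\sim2\widetilde S+N$, where $\widetilde S$ is the transform of $S$. So a curve on which $L$ is negative lies in $N$ or in the transform of $\Gamma$. But $L$ is ample on $N$ and has degree $1-1=0$ on the components of $\Gamma$. Hence $L$ is nef. Its product with the square of the transform of $M$ is $12-12\nu^2\geq0$. By Lemma~\ref{lem:local}(5), the nodes are not centers.

Any other center lifts to $Y'\setminus F$ and is not contained in $\Gamma$. The transform of $M$ on $Y'$ is $M'\sim_\QQ A+cF$ with $0\leq c\leq\frac12$, so
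\[
A\cdot(M')^2=4+8c-8c^2\leq6 .
\]
The fixed locus of $\tau$ in $Y$ consists of four lines in $\{b=0\}$ and of four smooth points in $\{q=0\}$. All of them lie in $F$.

\emph{Other points.} The $\Qu$-fixed points of $\PP^4$ have $b=0$, and $q$ is a permutation of $(1,1,-1,-1)$. They do not lie on $Y$, so every orbit in $Y$ has at least four points. The only invariant line is $\{q=0\}$, which meets $Y$ inside $F$. If a point of $Y\setminus F$ were a center, Lemmas~\ref{lem:four} and \ref{lem:local}(2) would give $12\geq2A\cdot(M')^2>16$.

\emph{Other curves.} Suppose that such a curve is a center, and let $C\subset Y$ be the image of its $\BB$-orbit. Then $\deg C\leq5$, no component of $C$ lies in $\{b=0\}$, and $C$ misses $\{q=0\}$. If $C$ is reducible, its components are $\tau$-invariant lines. But such a line lies in $\{b=0\}$ or meets $\{q=0\}$. So $C$ is irreducible and spans $\PP^4$. Its geometric genus is then at most $1$, contrary to Lemma~\ref{lem:Q8}.
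\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $W_G\not\supset\A_4$, or if $G$ has a fixed point, then $X$ is not $G$-solid by Theorem~\ref{thm:CDK}(1) and Proposition~\ref{prop:fixed}. Suppose that $W_G\supset\A_4$ and that there is no fixed point.

Assume first that $G$ is not conjugate to one of the six listed groups. By Proposition~\ref{prop:groups} and Lemmas~\ref{lem:Gbar} and \ref{lem:stabilizers}, one of the following holds up to conjugation:
\begin{itemize}
\item $T_G\not\subset\mumu_4$;
\item $T_G\subset\mumu_4$, $G_\circ=\BB$, and $G$ preserves no image of $Z_2$ or $Z_3$;
\item $G_\circ=\A_4$ and $-1\in\overline G$.
\end{itemize}
By Theorem~\ref{thm:large} and Corollary~\ref{cor:minusone}, the pair $(X,M)$ is always canonical. So $X$ is $G$-birationally superrigid by Theorem~\ref{thm:NF}.

Now let $G$ be one of the six groups. Let $\mathcal F$ consist of $X$, together with one copy of $X_2$ or $X_3$ for each $G$-invariant image of $Z_2$ or $Z_3$. By Lemmas~\ref{lem:X2} and \ref{lem:X3}, these are $G$-Fano threefolds that are $G$-birational to $X$. By Lemma~\ref{lem:stabilizers}, the varieties in $\mathcal F$ are exactly those named in the theorem.

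Let $V$ be a $G$-Mori fiber space $G$-birational to $X$, with the linear system from Theorem~\ref{thm:NF}. Consider all $G$-birational maps $\chi\colon Y\dashrightarrow V$ with $Y\in\mathcal F$. The degree of the transform $\M$ equals $K_Y^2\cdot\M/(-K_Y)^3$, which is a positive element of $\frac1{96}\mathbb Z$. Choose $\chi$ for which it is minimal, and suppose that $(Y,M)$ is not canonical. Then there is a map to a member of $\mathcal F$ that extracts an orbit of divisors with negative discrepancy:
\begin{itemize}
\item for $Y=X$ and $G$ as in (1), by Lemmas~\ref{lem:A4curves} and \ref{lem:A4points} and Propositions~\ref{prop:rho} and \ref{prop:kappa};
\item for $Y=X$ and $G_\circ=\BB$, by Theorem~\ref{thm:large} and Lemmas~\ref{lem:X2} and \ref{lem:X3};
\item for $Y=X_2$ or $Y=X_3$, by the same two lemmas and Propositions~\ref{prop:X2} and \ref{prop:X3}.
\end{itemize}
By Lemma~\ref{lem:untwist}, this contradicts minimality. So $(Y,M)$ is canonical, and $\chi$ is an isomorphism. This proves solidity and all the assertions about models. For the groups in (1), the threefold $X$ is not $G$-birationally superrigid by Proposition~\ref{prop:rho}.
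\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:48}]
A group with a fixed point has order at most $|\WW|=48$. The six exceptional groups have order $24$ or $48$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CK}]
By Theorem~\ref{thm:CDK}(2), the threefold is $(\PP^1)^3$ or $X$. In the first case it is $G'$-birationally superrigid by \cite[Theorem 1.2]{Stor}, and superrigidity passes to larger groups \cite[Remark 6.5]{CS19}. By Theorem~\ref{thm:main}, the threefold $X$ is $G$-birationally rigid exactly when $W_G\supset\A_4$ and $G$ is not conjugate to a subgroup of $\WW$, $G_2$ or $G_3$. This condition passes to larger groups.
\end{proof}

\appendix
\section{The exceptional groups}

The table lists, up to conjugation, all finite groups with $W_G\supset\A_4$ for which $X=Y_{24}$ is not $G$-birationally superrigid.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|l|}
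\hline
Group & Order & Result & Birational maps\\
\hline\hline
$\A_4$ & $12$ & not solid & Proposition~\ref{prop:fixed}\\
$\Sym_4$ & $24$ & not solid & Proposition~\ref{prop:fixed}\\
$\langle\A_4,(12)\iota\rangle$ & $24$ & not solid & Proposition~\ref{prop:fixed}\\
$\A_4\times\langle\iota\rangle$ & $24$ & not solid & Proposition~\ref{prop:fixed}\\
$\WW$ & $48$ & not solid & Proposition~\ref{prop:fixed}\\
\hline
$\A_4\times\langle\theta\rangle$ & $24$ & rigid & Proposition~\ref{prop:rho}\\
$\langle\A_4,(12)\theta\rangle$ & $24$ & rigid & Propositions~\ref{prop:rho}, \ref{prop:kappa}\\
$\Sym_4\times\langle\theta\rangle$ & $48$ & rigid & Proposition~\ref{prop:rho}\\
\hline
$G_2$ & $48$ & solid, with models $X$, $X_2$ & Lemma~\ref{lem:X2}\\
$G_3$ & $48$ & solid, with models $X$, $X_3$ & Lemma~\ref{lem:X3}\\
$\BB$ & $24$ & solid, with models $X$, $X_2$, $X_3$ & Lemmas~\ref{lem:X2}, \ref{lem:X3}\\
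\hline
\end{tabular}
\end{center}

\end{document}
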